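\documentclass[12pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsthm,amssymb,amsfonts}
\usepackage{cite}
\usepackage{fullpage}
\usepackage{hyperref}

\title{A Short Proof of the Ramsey Goodness of Paths in Random Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{prob}[thm]{Problem}

\def\le{\leqslant}
\def\ge{\geqslant}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\N{\mathbb{N}}
\def\eps{\varepsilon}

\begin{document}

\begin{abstract}
The notation $G \to (K_{r+1},P_n)$ means that the edges of $G$ cannot be coloured red and blue without creating a blue clique on $r+1$ vertices or a red path with $n$ edges. Moreira proved that the random graph $G(rn+t,p)$ has this property with high probability if $p \gg n^{-2/(r+1)}$ and $t = \Omega(n)$, and also if $p \gg n^{-2/(r+2)}$ and $t \ge C/p$. His proof of the second statement relies on sparse regularity, the K\L R conjecture and a stability argument. We obtain both statements from one short argument, which uses only P\'osa rotations and Janson's inequality. It shows that for every $p \gg n^{-2/(r+1)}$ the least admissible $t$ has order
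$$\max\Big\{ p^{-1},\; n^{1-r} p^{-\binom{r+1}{2}} \Big\},$$
and so it also solves a problem of Moreira.
\end{abstract}

\maketitle

\section{Introduction}

Given graphs $G$, $H_1$ and $H_2$, the relation $G \to (H_1,H_2)$ holds if a blue $H_1$ or a red $H_2$ appears whenever the edges of $G$ are coloured red and blue. The least $N$ with $K_N \to (H_1,H_2)$ is the Ramsey number $R(H_1,H_2)$. For the random graph $G(N,p)$, the threshold of this relation was found by R\"odl and Ruci\'nski~\cite{RR} when $H_1 = H_2$ is a fixed graph, and the case of two long paths was studied by Beck~\cite{Beck} and by Letzter~\cite{L}.

Here we consider a fixed clique versus the path $P_n$ with $n$ edges. A theorem of Chv\'atal~\cite{C} gives $R(K_{r+1},P_n) = rn+1$, so the colouring formed by $r$ disjoint red cliques of order $n$ is extremal. This theorem led Burr and Erd\H{o}s~\cite{BE} to the notion of \emph{Ramsey goodness}. Moreira~\cite{M} asked how many additional vertices are needed when the complete graph is replaced by a random one, and proved the following two theorems.

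\begin{thm}[Moreira]\label{thm:first}
Fix an integer $r \ge 2$ and $\eps > 0$. If $p \gg n^{-2/(r+1)}$, then with high probability
$$G\big( (1+\eps) rn, p \big) \to \big( K_{r+1}, P_n \big).$$
\end{thm}

\begin{thm}[Moreira]\label{thm:second}
Fix an integer $r \ge 2$. There is $C = C(r) > 0$ such that, whenever $p \gg n^{-2/(r+2)}$ and $t \ge C/p$, with high probability
$$G\big( rn + t, p \big) \to \big( K_{r+1}, P_n \big).$$
\end{thm}

Theorem~\ref{thm:first} is proved in~\cite{M} by depth-first search and Janson's inequality. The proof of Theorem~\ref{thm:second} is much harder. It describes all colourings with no blue $K_{r+1}$ and no red $P_n$, using the sparse regularity lemma, the K\L R conjecture and a stability version of Chv\'atal's theorem, and then applies Janson's inequality and P\'osa's lemma to refine this description. Ara\'ujo, Moreira and Pavez-Sign\'e~\cite{AMP} extended both theorems to trees of bounded degree, again using sparse regularity and stability for the second. We know of no other proof of Theorem~\ref{thm:second}.

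We will show that regularity, the K\L R conjecture and stability can all be dispensed with. Set
$$\tau = \tau_r(n,p) := \max\Big\{ p^{-1},\; n^{1-r} p^{-\binom{r+1}{2}} \Big\}.$$
Both theorems follow at once from the next one.

\begin{thm}\label{thm:main}
For every integer $r \ge 2$ there is $C = C(r) > 0$ such that, if $n,t \in \N$ and $p \in (0,1]$ satisfy $C\tau \le t \le n$, then
$$\P\Big( G\big( rn + t, p \big) \to \big( K_{r+1}, P_n \big) \Big) \ge 1 - e^{-n}.$$
\end{thm}

Moreira's colourings show that the bound on $t$ is tight up to the value of $C$ (see Proposition~\ref{prop:lower}). Hence Theorem~\ref{thm:main} also determines the order of the least admissible $t$ when $n^{-2/(r+1)} \ll p \ll n^{-2/(r+2)}$, which answers~\cite[Problem~5.1]{M}.

The proof has two steps. The first is deterministic: if there is no red $P_n$, then there are $r+1$ disjoint sets with no red edges between them, one of size at least $t/3$ and the other $r$ of size at least $n/6$. To find them we repeatedly remove the set given by P\'osa's lemma together with its neighbourhood, and then merge small pieces. The second step is to find a clique with one vertex in each set. Since $r$ of the sets have linear size, Janson's inequality gives a failure probability small enough for a union bound over all $e^{O(n)}$ choices of the sets.

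This two-step outline is that of Moreira's proof of Theorem~\ref{thm:first}. There, however, all $r+1$ sets have size about $t/(r+1)$, which is too small to give Theorem~\ref{thm:second}. Up to the constants, the larger sets that we need are provided by a theorem of Pokrovskiy and Sudakov~\cite{PS}, who determined the Ramsey number of a long path versus an unbalanced complete multipartite graph, also by means of rotations. We do not use their theorem: we can afford to lose a constant factor in the smallest set, and this allows a much shorter proof. The form of P\'osa's lemma~\cite{P} that we use goes back to Brandt, Broersma, Diestel and Kriesell~\cite{BBDK}, and has been applied inductively in~\cite{PS,BBDNS,BMS}. Our contribution is the observation that unbalanced sets suffice, together with the merging argument that produces them.

In Section~\ref{sec:zero} we recall the colourings that give the 0-statements; they are not needed afterwards. The two steps of the proof occupy Sections~\ref{sec:sets} and~\ref{sec:one}, and Section~\ref{sec:open} contains a remark on trees and an open problem.

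\section{Constructions: the 0-statements}\label{sec:zero}

The colourings in this section are all due to Moreira~\cite[Section~2]{M}. We combine two of them in a single statement.

\begin{prop}\label{prop:lower}
If $r \ge 2$, $0 \le t \le n$ and $p \in (0,1]$, then
$$\P\Big( G\big( rn + t, p \big) \to \big( K_{r+1}, P_n \big) \Big) \le r^r t / \tau.$$
\end{prop}

\begin{proof}
Choose $j \in \{1,r\}$ with $\tau = n^{1-j} p^{-\binom{j+1}{2}}$, and fix a set $A_0$ of $t$ vertices. Let $X$ be the set of vertices outside $A_0$ that lie in a copy of $K_{j+1}$ having exactly one vertex in $A_0$. Then
$$\E|X| \le j t \binom{rn}{j} p^{\binom{j+1}{2}} \le r^r t n / \tau,$$
so $\P(|X| > n) \le r^r t/\tau$ by Markov's inequality.

If $|X| \le n$, split the vertices outside $A_0$ into sets $A_1,\ldots,A_r$ of size $n$ with $X \subset A_1$. Colour the edges inside each of $A_0,\ldots,A_r$ red, and all others blue. Every red component has at most $n$ vertices, so there is no red $P_n$. A blue $K_{r+1}$ would have one vertex in each part, and its vertex in $A_2$ would belong to $X$, which is impossible.
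\end{proof}

In particular, the Ramsey property fails with high probability if $t \ll 1/p$. (If $t > n$, then $G(rn+t,p)$ is triangle-free with high probability, and we colour every edge blue.) It also fails with high probability for $G(O(n),p)$ if $p \ll n^{-2/(r+1)}$. Indeed, the expected number of copies of $K_{r+1}$ is then $o(n)$, so making one edge of each copy red and the rest of the graph blue typically uses fewer than $n$ red edges.

\section{Large sets in graphs with no long path}\label{sec:sets}

The aim of this section is the following deterministic statement, which will be applied to the red graph.

\begin{prop}\label{prop:sets}
Let $r,n,t \in \N$, and let $H$ be a graph on $rn+t$ vertices with no copy of $P_n$. Then there are disjoint sets $A_0,A_1,\ldots,A_r \subset V(H)$, with no edges between any two of them, such that
$$|A_0| \ge t/3 \qquad \text{and} \qquad |A_1|,\ldots,|A_r| \ge n/6.$$
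\end{prop}

Our only tool is P\'osa's lemma~\cite{P,BBDK}, whose standard proof we include. We write $N[S]$ for the set consisting of $S$ and all neighbours of vertices of $S$.

\begin{lemma}[P\'osa]\label{lem:posa}
If $P$ is a longest path in a graph, then there is a non-empty set $S$ with $N[S] \subset V(P)$ and $|N[S]| \le 3|S|$.
\end{lemma}

\begin{proof}
If $v_0 \cdots v_\ell$ is a path and $v_i$ is adjacent to $v_\ell$, then the \emph{rotation with pivot $v_i$} produces the path $v_0 \cdots v_i v_\ell v_{\ell-1} \cdots v_{i+1}$. (We allow $i = \ell-1$, which changes nothing.) Let $S$ be the set of last vertices of the paths obtainable from $P$ by zero or more rotations, and let $T$ consist of the vertices of $S$ and their neighbours along $P$. Since $T \subset V(P)$ and $|T| \le 3|S|$, it suffices to show that $N[S] \subset T$.

Let $y \notin S$ be adjacent to some $x \in S$, and rotate $P$ into a path ending at $x$. This is still a longest path, so it contains $y$, and we may rotate once more with pivot $y$. Consider the first rotation in this sequence whose pivot is $y$. A rotation changes the path-neighbours only of its pivot and of the old and new last vertices. As $y \notin S$, up to this moment $y$ has kept the path-neighbours it had in $P$. The rotation makes one of them the last vertex, and so $y \in T$.
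\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sets}]
Call a partition $V(H) = B_1 \cup \cdots \cup B_k$ \emph{good} if there are sets $S_i \subset B_i$, with no edges between any two of them, such that
$$|B_i| \le \min\big\{ n,\, 3|S_i| \big\} \qquad \text{for every } i \in [k].$$
Such a partition exists. Indeed, take $S_1$ from Lemma~\ref{lem:posa}, delete $B_1 := N[S_1]$, and repeat in the remaining graph until no vertex is left. Each $B_i$ lies on a path, and so has at most $n$ vertices, and $S_i$ has no neighbour in $B_j$ for $j > i$.

Now take a good partition with as few parts as possible, labelled so that $|B_1| \ge \cdots \ge |B_k|$. Since $H$ has more than $rn$ vertices, we have $k \ge r+1$. Moreover $|B_r| + |B_{r+1}| > n$, as otherwise we could merge $B_r$ with $B_{r+1}$, and $S_r$ with $S_{r+1}$, to get a good partition with fewer parts. Thus each of $B_1,\ldots,B_r$ has more than $n/2$ vertices, while $B_{r+1},\ldots,B_k$ together have at least $t$. We may therefore take $A_i := S_i$ for $i \in [r]$, and $A_0 := S_{r+1} \cup \cdots \cup S_k$.
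\end{proof}

\section{The 1-statement: the proof of Theorem~\ref{thm:main}}\label{sec:one}

It remains to show that sets of these sizes span a clique in the random graph.

\begin{lemma}\label{lem:clique}
For every $r \ge 2$ and $\delta \in (0,1]$ there is $C > 0$ such that, if $C\tau \le t \le n$, then the following holds with probability at least $1 - e^{-n}$. Whenever $A_0,\ldots,A_r$ are disjoint vertex sets with $|A_0| \ge \delta t$ and $|A_1|,\ldots,|A_r| \ge \delta n$, the graph $G(rn+t,p)$ contains a copy of $K_{r+1}$ with one vertex in each of them.
\end{lemma}

We use Janson's inequality in the following form (see~\cite[Theorem~2.14]{JLR}). Let $\mathcal{F}$ be a non-empty family of subgraphs of $K_N$, each with at least one edge, and set
$$\mu := \sum_{F \in \mathcal{F}} p^{e(F)} \qquad \text{and} \qquad \Delta := \sum_{(F,F')} p^{e(F \cup F')},$$
where the second sum is over the ordered pairs of members of $\mathcal{F}$ that share an edge, including those with $F = F'$. Then the probability that $G(N,p)$ contains no member of $\mathcal{F}$ is at most $\exp(-\mu^2/2\Delta)$.

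\begin{proof}[Proof of Lemma~\ref{lem:clique}]
Note first that
\begin{equation}\label{eq:density}
t n^j p^{\binom{j+1}{2}} \ge Cn \qquad \text{for every } 1 \le j \le r.
\end{equation}
For $j = 1$ and $j = r$ this is the assumption $t \ge C\tau$. The other cases follow because the logarithm of the left-hand side is concave in $j$.

Fix $A_0,\ldots,A_r$, and let $\mathcal{F}$ be the family of all $(r+1)$-cliques of $K_{rn+t}$ with one vertex in each set, so that $\mu = p^{\binom{r+1}{2}} \prod_{i=0}^r |A_i|$. For $J \subset \{0,\ldots,r\}$ with $|J| = j+1 \ge 2$, consider the pairs of cliques that use the same vertex of $A_i$ exactly when $i \in J$. These pairs share $\binom{j+1}{2}$ edges, so their contribution to $\Delta$ is at most
$$\frac{\mu^2}{p^{\binom{j+1}{2}} \prod_{i \in J} |A_i|} \le \frac{\mu^2}{\delta^{r+1} t n^j p^{\binom{j+1}{2}}} \le \frac{\mu^2}{\delta^{r+1} Cn},$$
where we used $t \le n$ and then~\eqref{eq:density}. Summing over $J$ gives $\mu^2/\Delta \ge (\delta/2)^{r+1} Cn$.

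There are at most $(r+2)^{rn+t} \le (r+2)^{(r+1)n}$ choices for $A_0,\ldots,A_r$. By Janson's inequality and the union bound, the property fails with probability at most
$$(r+2)^{(r+1)n} \exp\big( - (\delta/2)^{r+1} Cn/2 \big),$$
which is at most $e^{-n}$ if $C$ is large enough in terms of $r$ and $\delta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that $G = G(rn+t,p)$ has the property in Lemma~\ref{lem:clique} with $\delta = 1/6$, and consider a colouring of $G$ with no red $P_n$. Proposition~\ref{prop:sets}, applied to the red graph, gives sets $A_0,\ldots,A_r$ with no red edges between them. These sets are large enough for $G$ to contain a copy of $K_{r+1}$ with one vertex in each, and this copy is blue.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:first} and~\ref{thm:second}]
In both theorems $p = x n^{-2/(r+1)}$ with $x \to \infty$, so
$$\tau = \max\Big\{ x^{-1} n^{2/(r+1)},\; x^{-\binom{r+1}{2}} n \Big\} = o(n).$$
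Adding vertices preserves the Ramsey property. Applying Theorem~\ref{thm:main} with $\min\{t,n\}$ in place of $t$, we see that $G(rn+t,p) \to (K_{r+1},P_n)$ with high probability for every $t \ge C\tau$. Taking $t = \lfloor \eps rn \rfloor$ gives Theorem~\ref{thm:first}. If moreover $p \ge n^{-2/(r+2)}$, then
$$n^{1-r} p^{-\binom{r+1}{2}} = p^{-1} \big( n p^{(r+2)/2} \big)^{1-r} \le p^{-1},$$
so $\tau = 1/p$, and Theorem~\ref{thm:second} follows.
\end{proof}

Since $\tau \le p^{-(r+1)/2}$ when $x \ge 1$, we also recover the quantitative form of Theorem~\ref{thm:first} in~\cite[Theorem~3.1]{M}, which assumes that $t \ge p^{-(r+1)/2} \log x$.

\section{Remarks and Open Problems}\label{sec:open}

Lemma~\ref{lem:clique} does not involve the path, so it can be combined with other goodness results. For example, Montgomery, Pavez-Sign\'e and Yan~\cite{MPY} proved that for all $D$ and $r$ there is a constant $L$ with the following property. If $F$ is a complete $(r+1)$-partite graph whose smallest part has size $s$, and $T$ is a tree with maximum degree at most $D$ and $n \ge L|F|$ edges, then $R(F,T) = rn + s$. Let $\delta = \delta(r,D)$ be small, let $n$ be large, and give $F$ one part of size $\lceil \delta t \rceil$ and $r$ parts of size $\lceil \delta n \rceil$. Their theorem can then replace Proposition~\ref{prop:sets}. It follows that, for large $n$ and with $C = C(r,D)$, Theorem~\ref{thm:main} holds simultaneously for all trees with $n$ edges and maximum degree at most $D$. This extends the Ramsey theorems of~\cite{AMP} to the intermediate range of $p$, although, unlike our proof for paths, it rests on a difficult external result.

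The proof above does not pass through the stability theorem~\cite[Theorem~4.1]{M} from which Moreira deduced Theorem~\ref{thm:second}, and we have not reproved that theorem. We have also made no attempt to optimise $C$. In particular, the following question, raised in~\cite{M}, is not settled here.

\begin{prob}
For $p \gg n^{-2/(r+1)}$, does the event $G(rn+t,p) \to (K_{r+1},P_n)$ have a sharp threshold in $t$? If so, where in the range $t = \Theta(\tau)$ does it lie?
\end{prob}

\begin{thebibliography}{99}

\bibitem{AMP} P.~Ara\'ujo, L.~Moreira and M.~Pavez-Sign\'e, Ramsey goodness of trees in random graphs, \emph{Random Structures Algorithms} \textbf{62} (2023); arXiv:2001.03083.

\bibitem{Beck} J.~Beck, On size Ramsey number of paths, trees, and circuits.~I, \emph{J. Graph Theory} \textbf{7} (1983), 115--129.

\bibitem{BBDNS} M.~Bonamy, F.~Botler, F.~Dross, T.~Naia and J.~Skokan, Separating the edges of a graph by a linear number of paths, \emph{Adv. Comb.} (2023).

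\bibitem{BMS} F.~Botler, L.~Moreira and J.~P.~de Souza, Ramsey goodness of paths and unbalanced graphs, arXiv:2410.19942.

\bibitem{BBDK} S.~Brandt, H.~Broersma, R.~Diestel and M.~Kriesell, Global connectivity and expansion: long cycles and factors in $f$-connected graphs, \emph{Combinatorica} \textbf{26} (2006), 17--36.

\bibitem{BE} S.~A.~Burr and P.~Erd\H{o}s, Generalizations of a Ramsey-theoretic result of Chv\'atal, \emph{J. Graph Theory} \textbf{7} (1983), 39--51.

\bibitem{C} V.~Chv\'atal, Tree-complete graph Ramsey numbers, \emph{J. Graph Theory} \textbf{1} (1977), 93.

\bibitem{JLR} S.~Janson, T.~\L uczak and A.~Ruci\'nski, \emph{Random Graphs}, Wiley, 2000.

\bibitem{L} S.~Letzter, Path Ramsey number for random graphs, \emph{Combin. Probab. Comput.} \textbf{25} (2016), 612--622.

\bibitem{MPY} R.~Montgomery, M.~Pavez-Sign\'e and J.~Yan, Ramsey numbers of bounded degree trees versus general graphs, \emph{J. Combin. Theory Ser. B} \textbf{173} (2025); arXiv:2310.20461.

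\bibitem{M} L.~Moreira, Ramsey goodness of paths in random graphs, arXiv:1909.00030.

\bibitem{PS} A.~Pokrovskiy and B.~Sudakov, Ramsey goodness of paths, \emph{J. Combin. Theory Ser. B} \textbf{122} (2017), 384--390.

\bibitem{P} L.~P\'osa, Hamiltonian circuits in random graphs, \emph{Discrete Math.} \textbf{14} (1976), 359--364.

\bibitem{RR} V.~R\"odl and A.~Ruci\'nski, Threshold functions for Ramsey properties, \emph{J. Amer. Math. Soc.} \textbf{8} (1995), 917--942.

\end{thebibliography}

\end{document}
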